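\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A solvable doubled loop model and its superconformal critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fendley conjectured that the $p$th superconformal minimal model describes a critical point of a model with two types of loops, of weights $\sqrt2$ and $2\cos(\pi/(p-1))$. I find an integrable point of the completely packed model with these weights for every integer $p\ge6$, and solve it by a Bethe ansatz. I prove that the largest eigenvalue of its transfer matrix has the finite-size correction given by the superconformal central charge, and that a series of other eigenvalues gives dimensions from the superconformal Kac table. No string hypothesis or analyticity assumption is used.
\end{abstract}

\maketitle

\section{Introduction}

Non-crossing loops with a single weight give a geometric description of the conformal field theories with central charge $c\le1$. A natural way to reach larger $c$ is to use two types of loops, each avoiding its own type but free to cross the other.

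Fendley \cite{F06} proposed such ``doubled'' loop models for the cosets $SU(2)_k\times SU(2)_{p-k-1}/SU(2)_{p-1}$ \cite{GKO}. By studying domain walls in fused height models, he argued that the two loop weights should be $n=2\cos(\pi/(p-k+1))$ and $m=2\cos(\pi/(k+2))$. His main example was $k=2$, the superconformal minimal models \cite{FQS}. The argument was heuristic, and did not fix the weight of the places where loops meet. (The same paper also rewrites the fused models exactly, as a different model weighted by chromatic polynomials.)

Exact progress has since been made for equal weights. Fendley and Jacobsen \cite{FJ} studied the completely packed version of the model. For $n=m$ they located a coset critical point at an integrable coupling found earlier in \cite{MN}; see \cite{VJS} for its Bethe-ansatz analysis and \cite{IFC} for an integrable dilute model. They also extended their picture to $n\ne m$, but the level-rank duality behind their exact solution needs equal weights. In the $k=2$ series this happens only at $p=5$. Recently Blakeney, Corcoran and de Leeuw \cite{BCL} found two isolated integrable Hamiltonians for the Fibonacci$\times$Ising anyon chain, which has the loop weights of $p=6$. They expect these to give non-trivial conformal field theories.

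Here I solve the doubled loop model with Fendley's $k=2$ weights for every $p\ge6$. The solution has three steps.
\begin{enumerate}
\item Loops of weight $\sqrt2$ obey an extra relation. With it, there is a solution of the Yang-Baxter equation for any value of the other weight.
\item Staggering the spectral parameter connects the model to a point where the leading eigenvector is a product of dimers. A Bethe ansatz is established there, and carried back to the isotropic point.
\item The Bethe roots are shown to stay close to their bulk distribution. This makes a rigorous computation of the central charge possible.
\end{enumerate}
Section \ref{sec:results} states the results, and sections \ref{sec:int}, \ref{sec:bethe} and \ref{sec:c} carry out these steps. Two appendices contain an identity for the Ising model and some facts about integral kernels.

\section{The loop model and the results}
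\label{sec:results}

\subsection{Doubled loops}

Each link of the square lattice carries one solid and one dashed strand. At each vertex the four solid strands are joined in one of the two non-crossing ways, written $1$ and $e$. The dashed ones are joined independently, as $1$ or $f$. The vertex weight is $1+ef+\lambda(e+f)$, so the partition function is \cite{FJ}
\begin{equation}
Z=\sum n^{\cal N}m^{\cal M}\lambda^{\cal X}.
\label{Z}
\end{equation}
Here ${\cal N}$ and ${\cal M}$ count solid and dashed loops, and ${\cal X}$ counts the vertices where the two types are joined differently. Throughout,
\[
m=\sqrt2,\qquad n=2\cos\mu,\qquad \mu=\frac{\pi}{p-1},\qquad A=\frac\pi4-\mu .
\]

\subsection{Heights}

For integer $p$ the loops are the level lines of two heights, $\sigma\in\{1,\dots,p-2\}$ and $\tau\in\{1,2,3\}$, on the dual lattice \cite{Pasquier}. Both change by $\pm1$ between neighbors, just like the two labels of the ground states in \cite{F06}. On a plaquette with corners $1,2,3,4$ in cyclic order, the solid pictures stand for
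\begin{equation}
1\mapsto\delta_{\sigma_1\sigma_3},\qquad
e\mapsto\delta_{\sigma_2\sigma_4}\sqrt{\frac{\psi_1\psi_3}{\psi_2\psi_4}},\qquad \psi_j=\sin\mu\sigma_j .
\label{heights}
\end{equation}
The dashed ones are the same, with $\tau$ and $\pi/4$ in place of $\sigma$ and $\mu$. A quarter turn exchanges $1$ and $e$ up to the square root in (\ref{heights}), whose product around a periodic row is $1$.

Put the model on a cylinder of even circumference $N=2L\ge4$. I call a periodic row of plaquettes a \emph{ring}; the transfer matrix is the ring built from the vertex weights. Summing over heights gives each contractible loop its weight $n$ or $m$, while a loop around the cylinder acts as the adjacency matrix of its height \cite{Pasquier}.

Now join the $N$ strands of each type in pairs, by non-crossing arcs on a half-infinite cylinder. Weight the heights at the far end by $\sin(r\mu\sigma)\sin(\pi\tau/4)$. These states span a subspace ${\cal V}_r$ preserved by every ring. In it, solid and dashed loops around the cylinder have weights
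\[
2\cos\phi\quad\hbox{and}\quad\sqrt2,\qquad\hbox{where }\phi=r\mu .
\]
Thus matrix elements in ${\cal V}_1$ are the partition functions (\ref{Z}) on a sphere.

\subsection{The results}

\noindent{\bf Theorem.} {\em Let $p\ge6$ be an integer, and set
\begin{equation}
\lambda=-\frac{\sin(A/2)}{\sin(\pi/4+A/2)}
=-\frac{\sin\frac{\pi(p-5)}{8(p-1)}}{\sin\frac{\pi(3p-7)}{8(p-1)}} .
\label{lambda}
\end{equation}
Then the vertex weight is the isotropic point of a solution of the Yang-Baxter equation. For each integer $r$ with $1\le r<(p-1)/2$, the transfer matrix has an eigenvalue $\Lambda_r$ in ${\cal V}_r$ such that, as $N\to\infty$,
\begin{equation}
\ln\Lambda_r=N\ln\kappa+\frac{\pi}{6N}\,(c-24\Delta_r)+o(1/N),
\label{main}
\end{equation}
where
\begin{gather}
c=\frac32\left(1-\frac{8}{p^2-1}\right),\qquad \Delta_r=\frac{r^2-1}{2(p^2-1)},\label{cD}\\
\ln\kappa=\int_{-\infty}^\infty\frac{\ln[\cosh t\,(\sinh^2t+\cos^22\mu)]}{4A\cosh(\pi t/2A)}\,dt
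-\ln\Big[\sqrt2\,\sin A\,\sin\Big(\frac\pi4+\frac A2\Big)\Big].\label{kappa}
\end{gather}
For every $N$, $\Lambda_1$ is the spectral radius of the transfer matrix on the full space of heights.}
\medskip

In an isotropic model, (\ref{main}) is the standard finite-size definition of the central charge and the conformal weights \cite{BCN}. The value of $c$ is that of the $p$th superconformal minimal model, and the $\Delta_r$ are the diagonal Neveu-Schwarz weights $h_{r,r}$ in its Kac table \cite{FQS}. The case $r=2$ is always included, so the gap below $\Lambda_1$ closes at least as fast as $1/N$.

The theorem has two limitations. It concerns the completely packed form of the doubled model, not the dilute lattice of \cite{F06}. It also determines $c$ and one series of weights, not the whole spectrum.

\section{Integrability}
\label{sec:int}

\subsection{The Yang-Baxter equation}

Let $e_i$ and $f_i$ act on strands $i$ and $i+1$. They generate two commuting Temperley-Lieb algebras, with $e_i^2=ne_i$, $e_ie_{i\pm1}e_i=e_i$, and likewise for $f_i$ with weight $\sqrt2$. Put $E_i=e_if_i$ and $h_i=\sqrt2f_i-1$. Every other height $\tau$ equals $2$, and the rest are Ising spins. The $h_i$ alternately flip a spin and measure the product of two neighboring spins, so
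\begin{equation}
h_i^2=1,\qquad h_ih_{i+1}=-h_{i+1}h_i .
\label{cliff}
\end{equation}
The second equation is the extra relation; it sets the three-strand Jones-Wenzl projector to zero.

The Ising weight
\[
G(u)=\cos u+h\sin u=\sqrt2\,[\sin(\tfrac\pi4-u)+f\sin u]
\]
obeys $G(a)G(b)=\cos(a-b)+h\sin(a+b)$ and $G(\frac\pi2-a)=hG(a)$. Define
\begin{equation}
R(u)=\sin(2A-2u)\,G(-u)+\sin2u\;G(\tfrac\pi4+A-u)\,e .
\label{R}
\end{equation}
I found these weights with the conserved-current method of \cite{F21}, but the proof below does not rely on it. Expanding gives $R=w_1+w_2e+w_3f+w_4ef$, with
\begin{align*}
w_1(u)&=w_4(A-u)=\sqrt2\,\sin(2A-2u)\sin(\tfrac\pi4+u),\\
w_3(u)&=w_2(A-u)=-\sqrt2\,\sin(2A-2u)\sin u .
\end{align*}
So a quarter turn sends $u$ to $A-u$, and $R(A/2)/w_1(A/2)$ is the vertex weight with $\lambda$ given by (\ref{lambda}). The product rule for $G$ shows that on the two eigenspaces of $e$,
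\begin{equation}
R(u)=\begin{cases}
G(u+\mu)\,G(-u-\mu)\,G(-u)& e=0,\\
G(u+\mu)\,G(u-\mu)\,G(u)& e=n.
\end{cases}
\label{eig}
\end{equation}
Since $G(v)$ is positive definite for $|v|<\pi/4$, $R(u)$ is positive definite for $|u|<A$.

Let $j=i\pm1$ and $D(u)=\cos2u\,\cos(2u+2\mu)\cos(2u-2\mu)$. The formulas above give
\begin{gather}
R(0)=\cos2\mu,\qquad R(A)=\cos2\mu\;E,\qquad R(u)R(-u)=D(u),\label{unit}\\
R_j(u)E_i=R_i(A-u)E_jE_i,\label{cross}\\
R_i(u+\tfrac\pi2)=h_ih_jR_i(u)h_j .\label{quasi}
\end{gather}
Combining (\ref{unit}) and (\ref{cross}) shows that a line slides over a doubled arc:
\begin{equation}
R_i(u)R_j(u+A)E_i=D(u)\,E_jE_i .
\label{slide}
\end{equation}
Each relation also holds with all products reversed.

The Yang-Baxter equation is the vanishing of
\[
F(u,v)=R_1(u)R_2(u+v)R_1(v)-R_2(v)R_1(u+v)R_2(u).
\]
Clearly $F(u,0)=0$, and $F(u,A)=0$ by (\ref{slide}) and its reverse. Equations (\ref{cliff}) and (\ref{quasi}) give $F(u,v+\frac\pi2)=-h_1F(u,v)h_2$. Reversing products turns $F(u,v)$ into $F(v,u)$. Hence $F$ vanishes whenever $u$ or $v$ equals $0$ or $A$ modulo $\pi/2$.

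At a fixed generic value of $u+v$, this gives eight distinct zeros in the variable $e^{2iv}$. But $F$ is then a Laurent polynomial in this variable with exponents between $-3$ and $3$. Thus $F=0$. Only the algebraic relations were used, so by continuity this holds for every complex $\mu$.

\subsection{The staggered transfer matrix}
\label{sec:stag}

Let $T(x)$ be the ring whose $j$th plaquette is $R(u_j)$, where
\[
2u_j=A-i(x-a_j),\qquad a_j=(-1)^j\,i\delta,\qquad 0\le\delta\le A .
\]
The Yang-Baxter equation implies that the $T(x)$ commute at fixed $\delta$ \cite{Baxter}. The transfer matrix in the theorem is $T(0)/w_1(A/2)^N$ at $\delta=0$. Two facts about the dependence on $\delta$ will be needed.

\emph{The joint eigenvalues can be chosen real-analytic in $\delta$ on $[0,A)$.} Taking the adjoint reflects the ring and sends $u_j$ to $A-\bar u_j$. For real $x$ this just exchanges $a_{2j-1}$ with $a_{2j}$. By the Yang-Baxter equation, $MT(x)=T(x)^\dagger M$, where $M$ is $R_1(\delta)R_3(\delta)\cdots R_{N-1}(\delta)$ or its inverse. This $M$ is positive definite for $|\delta|<A$. (A similar form is used in \cite{MTV}.) The matrices $M^{1/2}T(x)M^{-1/2}$ therefore commute, are Hermitian, and are analytic in $\delta$. Rellich's theorem \cite{Kato} says that an analytic one-parameter family of Hermitian matrices has analytic eigenvalues and eigenprojections. Applying it successively at finitely many $x$ proves the claim.

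\emph{For $0\le\delta<A$, a fixed diagonal change of basis makes the entries of $T(0)$ non-negative.} The analogous fact for equal weights was noticed in \cite{FJ}. Here $0<u_j<A$. If corners $1$ and $3$ of a plaquette have the same pair of heights, its weight is a diagonal entry of $R(u_j)$, and so is positive. If corners $2$ and $4$ do, the weight is a positive multiple of a diagonal entry of $R(A-u_j)$. In the remaining cases only $w_2$ or $w_3$ contributes, and the weight is negative. The sign is therefore $(-1)^s$, with
\[
s=\tfrac14\left[(\sigma_1-\sigma_3)(\tau_2-\tau_4)-(\tau_1-\tau_3)(\sigma_2-\sigma_4)\right].
\]
This is half the signed area of the image of the plaquette in the $(\sigma,\tau)$ plane. Its sum around the ring is half the difference of the areas enclosed by the upper and lower rows. The signs can thus be absorbed into the basis vectors.

\subsection{Functional relations}

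By a \emph{polynomial of degree $d$} I mean a linear combination of $e^{dx},e^{(d-2)x},\dots,e^{-dx}$. For such an $X$ write
\[
X^\pm(x)=X(x\pm iA),\qquad X^{\pm\pm}(x)=X(x\pm2iA),\qquad \tilde X(x)=i^{-d}X(x+i\pi/2).
\]
The tilde is an involution and respects products. Put
\[
S=\prod_j\sinh(x-a_j),\qquad C=\tilde S=\prod_j\cosh(x-a_j),\qquad \Phi=CS^{++}S^{--}.
\]
I now show that every eigenvalue $T(x)$ in ${\cal V}_r$ is a polynomial of degree $3L$ such that
\begin{gather}
T(x)\sim2\sqrt2\,\cos\phi\;(e^x/2)^{3L}\quad\hbox{as }x\to+\infty,\label{F0}\\
T^+T^--\Phi\quad\hbox{is divisible by }S,\label{F1}\\
T\tilde T=S^+C^-\,U+C^+S^-\,\tilde U\quad\hbox{for some $U$ of degree }2L.\label{F2}
\end{gather}

The matrix $T(x)$ is a Laurent polynomial in $e^{x/2}$ with exponents between $-3N$ and $3N$. Appendix \ref{app:ising} shows that $T(x+i\pi)=(-1)^LT(x)$ on ${\cal V}_r$, so it has degree $3L$. As $x\to+\infty$,
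\[
R(u_j)\sim\big(e^{x-a_j}/2\big)^{3/2}\,(b+b^{-1}e)(b'+b'^{-1}f),\qquad b=ie^{i\mu/2},\quad b'=e^{-3\pi i/8}.
\]
Since $-b^2-b^{-2}=n$ and $-b'^2-b'^{-2}=\sqrt2$, the two brackets are the usual over- or undercrossings. A ring of them is a loop which slides off the arcs and then encircles the cylinder. This gives (\ref{F0}).

For (\ref{F1}), first let the $a_j$ be arbitrary and distinct. The product $T^+T^-$ is a ring of columns $R_2(u)R_1(u+A)$. At $x=a_j$ the $j$th column is $D(0)E_1$, which joins the two horizontal lines by an arc. By (\ref{slide}) this arc slides through all other columns, leaving the identity times $\prod_lD(-i(a_j-a_l)/2)=\Phi(a_j)$. Divisibility for coinciding $a_j$ follows by continuity.

The product $T(x)T(x+i\pi/2)$ is a ring of columns $B(u)=R_2(u)R_1(u+\pi/4)$. Let $\Pi$ be the spectral projector onto the image of $R(\pi/4)$. Since $D(\pi/4)=0$, we have $R(-\pi/4)\Pi=0$. The Yang-Baxter equation gives $(1-\Pi_1)B\,\Pi_2=0$. Inserting $\Pi+(1-\Pi)$ between all columns therefore leaves just two rings, one built from $(1-\Pi_1)B$ and one from $B\,\Pi_2$.

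By (\ref{unit}) and (\ref{cross}), $(1-\Pi_1)B$ vanishes at $u=0$ and $u=-\mu$, while $B\,\Pi_2$ vanishes at $u=-\pi/4$ and $u=A$. These zeros repeat with period $\pi/2$, because $B(u+\frac\pi2)=-h_1B(u)h_2$. The two kinds of column are thus divisible by $\sin2u\,\sin(2u+2\mu)$ and $\cos2u\,\cos(2u+2\mu)$ respectively. In terms of $x$,
\[
T\tilde T=S^+C^-U_1+C^+S^-U_2,
\]
where $U_1$ and $U_2$ are Laurent polynomials in $e^x$ with exponents between $-N$ and $N$. Averaging over $x\to x+i\pi$ makes them polynomials of degree $2L$. Averaging the result with its tilde gives (\ref{F2}), with $U=(U_1+\tilde U_2)/2$.

\section{The Bethe ansatz}
\label{sec:bethe}

From now on $|\phi|<\pi/2$, which holds for every $r$ in the theorem.

\subsection{The Bethe equations}
\label{sec:BE}

Let $\delta<A$. For real $x_1,\dots,x_L$ define
\[
Q=\prod_{j=1}^L\sinh(x-x_j),\qquad W=C\,Q^+Q^-+S\,\tilde Q^+\tilde Q^- .
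\]
The polynomial $W$ has degree $4L$ and period $i\pi/2$, and is positive on the real axis. Shift its $2L$ zeros in $0<{\rm Im}\,x<\pi/2$ upward by $i\pi/4$. These are the zeros of the unique $P$ of degree $2L$ which is positive on the real axis, has no zeros in $|{\rm Im}\,x|\le\pi/4$, and obeys
\begin{equation}
P(x+i\pi/4)\,P(x-i\pi/4)=W(x).
\label{PP}
\end{equation}
Its coefficients are analytic in $\delta$ and the $x_j$, also at $\delta=A$. With $P_\pm=P(x\pm i\mu)$ and $\omega=i^{-L}e^{i\phi}$, the ansatz is
\begin{equation}
T\,Q=\omega\,S^+P_++\omega^{-1}S^-P_- .
\label{TQ}
\end{equation}
Define the counting function by $\pi z(x)=\arg(\omega S^+P_+)$. It is continuous on the real axis, with $z(+\infty)=\phi/\pi$ and $z(-\infty)=L+\phi/\pi$. The Bethe equations are
\begin{equation}
z(x_j)=j-\tfrac12,\qquad j=1,\dots,L .
\label{BE}
\end{equation}
They force the $x_j$ to be distinct, and make $T$ a polynomial of degree $3L$. The reflection $x\to-x$ takes a solution to one with $\phi$ replaced by $-\phi$.

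This $T$ satisfies the functional relations. Comparing leading terms gives (\ref{F0}). Modulo $S$, equations (\ref{PP}) and (\ref{TQ}) give $T^+T^-Q^+Q^-\equiv S^{++}S^{--}W\equiv\Phi\,Q^+Q^-$. Since $Q^+Q^-$ and $S$ have no common zero, (\ref{F1}) follows.

For (\ref{F2}), note that $P_\pm\tilde P_\pm=(-1)^LW^\mp$. Multiplying (\ref{TQ}) by its tilde then gives
\[
T\tilde T\,Q\tilde Q=S^+C^-V+C^+S^-\tilde V,\qquad
V=e^{2i\phi}C^+QQ^{--}+P_+\tilde P_-+e^{-2i\phi}S^-\tilde Q\tilde Q^{++}.
\]
At a zero of $Q$, (\ref{TQ}) gives $S^+P_+\tilde P_-=-e^{-2i\phi}S^-W^+=-e^{-2i\phi}S^-S^+\tilde Q\tilde Q^{++}$, so $V=0$. At a zero of $\tilde Q$, its tilde gives $C^-P_+\tilde P_-=-e^{2i\phi}C^+C^-QQ^{--}$, so again $V=0$. Thus (\ref{F2}) holds with $U=V/(Q\tilde Q)$.

A more explicit form of $z$ will be useful. Let
\[
g(x)=\ln|\coth(x+iA)|^2,\qquad
y=\frac{S\tilde Q^+\tilde Q^-}{CQ^+Q^-}=\frac SC\prod_je^{g(x-x_j)},\qquad \ell=\ln(1+y).
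\]
Cauchy's theorem and (\ref{PP}) give $\ln P=(\pi\cosh2x)^{-1}*\ln W$, where $*$ is convolution. Hence $\arg P_+=\frac12H*\ln W$, with
\begin{equation}
H(x)=2\,{\rm Im}\frac{1}{\pi\cosh(2x+2i\mu)}=-\frac{2\sin2\mu\,\sinh2x}{\pi(\sinh^22x+\cos^22\mu)}=\frac{g'(x)}{2\pi}.
\label{H}
\end{equation}
Writing $W=CQ^+Q^-(1+y)$ yields
\begin{equation}
\pi z=\phi+\vartheta_\delta+\sum_j\big[\Theta(x-x_j)-\mu\big]+\tfrac12H*\ell .
\label{z}
\end{equation}
Here $\Theta=\frac12H*\ln|\sinh(x+iA)|^2$ is odd and tends to $\mu$ at $+\infty$. The function $\vartheta_\delta=\arg S^++\frac12H*\ln C+L(\mu-\pi/2)$ is independent of the roots and tends to $0$ there.

\subsection{The dimerized point}
\label{sec:dimer}

At $\delta=A$ neighboring spectral parameters differ by $A$. Take the state in ${\cal V}_r$ whose strands are joined to nearest neighbors by doubled arcs. For one of the two such pairings, (\ref{slide}) lets the horizontal line slide off every arc. That state is therefore an eigenvector. With $Q_0=\sinh^Lx$ we have $S=Q_0^+Q_0^-$, and the eigenvalue is
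\[
T_0=2\sqrt2\,\cos\phi\;D(-ix/2)^L=2\sqrt2\,\cos\phi\;\tilde Q_0\,Q_0^{++}Q_0^{--}.
\]
Note that $T_0(0)\ne0$.

\emph{For $\delta$ near $A$, the relations (\ref{F0})--(\ref{F2}) have at most one solution $T$ near $T_0$.} Linearize them at $\delta=A$, with variations $\dot T$ and $\dot U$. Reducing (\ref{F1}) modulo $Q_0^-$ and $Q_0^+$ shows that $Q_0^{--}$ and $Q_0^{++}$ divide $\dot T$. Reducing (\ref{F2}) modulo $Q_0$ shows that $\tilde Q_0$ does too. These three factors are coprime because $0<A<\pi/4$. So $\dot T$ is a multiple of $T_0$, and vanishes by (\ref{F0}).

What remains is $Q_0^{++}\tilde Q_0^{--}\,\dot U=-\tilde Q_0^{++}Q_0^{--}\,\tilde{\dot U}$. The two prefactors are coprime, so $\dot U$ is a constant times $\tilde Q_0^{++}Q_0^{--}$. Substituting back shows that the constant is zero. This last step also shows that for $\delta$ near $A$, $U$ is determined by $T$ and depends continuously on it. The linearization is injective, and local uniqueness follows from the inverse function theorem.

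\emph{For $\delta$ slightly below $A$, the Bethe equations have a solution with $T$ near $T_0$.} Put $\epsilon=A-\delta$ and $x_j=\epsilon t_j$. At $\epsilon=0$ we have $Q=Q_0$, and
\begin{equation}
P=P_0=\sqrt2\,[\cosh(x+i\mu)\cosh(x-i\mu)]^L,\qquad
\omega^{\pm1}Q_0^{\pm\pm}\,P_0(x\pm i\mu)=\frac{e^{\pm i\phi}\,T_0}{2\cos\phi}.
\label{P0}
\end{equation}
The only singular factor in $S^+$ is $\sinh^L(x+i\epsilon)$. So (\ref{BE}) is analytic in $\epsilon$ and the $t_j$, and at $\epsilon=0$ reads
\[
\phi+L\arg(t_j+i)=\pi(j-\tfrac12).
\]
These equations have a real solution, with a diagonal and invertible Jacobian. The implicit function theorem gives an analytic solution for small $\epsilon$, and $T\to T_0$ by (\ref{P0}).

The joint spectrum of commuting matrices varies continuously, so some eigenvalue in ${\cal V}_r$ is also near $T_0$. By uniqueness, it is the Bethe solution. By section \ref{sec:stag} it extends to an eigenvalue $T_\delta$ analytic on all of $[0,A)$.

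\subsection{Returning to the isotropic point}

I now show that $T_\delta$ comes from a real solution of (\ref{BE}) for every $\delta\in[0,A)$.

Regard (\ref{TQ}), with $T=T_\delta$, as a linear system for arbitrary $P$ and $Q$ of degrees $2L$ and $L$. At $\delta=A$ its kernel is one-dimensional. Indeed $Q_0$ divides the right side, so $Q$ is a multiple of $Q_0$. After subtracting a multiple of $(P_0,Q_0)$ we may take $Q=0$. By (\ref{P0}), the ratio $X=P/P_0$ then obeys $e^{i\phi}X(x+i\mu)=-e^{-i\phi}X(x-i\mu)$. Its set of poles is invariant under a shift by $2i\mu$, yet lies in $i\pi/2\pm i\mu$ modulo $i\pi$. Since $0<4\mu<\pi$, there are no poles. So $X$ is constant, and vanishes because $\cos\phi\ne0$.

The kernel is therefore one-dimensional for $\delta$ near $A$, and hence for all but isolated $\delta$. Cramer's rule, after removing common zeros, gives a line of solutions $(P,Q)$ depending analytically on $\delta\in[0,A)$. By analytic continuation it is real and satisfies the homogeneous equation (\ref{PP}). Call $\delta$ \emph{good} if this line comes from a real solution of (\ref{BE}) as in section \ref{sec:BE}. All $\delta$ near $A$ are good.

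The good set is open. Simple real zeros of a real polynomial remain real, and the zeros of $P$ remain outside $|{\rm Im}\,x|\le\pi/4$. Equation (\ref{TQ}) keeps each $z(x_j)$ in $\mathbb Z+\frac12$, so it is constant.

The good set is also closed in $[0,A)$, provided no root can escape to infinity. Suppose the largest root tends to $+\infty$ along a sequence of solutions. Pass to a subsequence on which a cluster of $q\ge1$ roots has finite limiting distances from it, while the others fall infinitely far behind. Add up (\ref{z}) over the cluster. The term $\vartheta_\delta$ and the other roots drop out in the limit. Within the cluster the odd function $\Theta$ cancels, leaving $-q^2\mu$. Near the cluster $\ln y$ tends to $Y(t)=\sum g(t-x_j)$, summed over the cluster, so the last term tends to
\[
-\frac1{4\pi}\int Y'\,\ln(1+e^Y)\,dt=0 .
\]
The Bethe equations now give $q\phi-q^2\mu\ge\pi q^2/2$, which is impossible. Escape to $-\infty$ is excluded by reflection.

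Every $\delta\in[0,A)$ is therefore good. Define $\Lambda_r$ to be $T_\delta(0)/w_1(A/2)^N$ at $\delta=0$.

\subsection{The largest eigenvalue}

For $\delta<A$ every allowed plaquette has non-zero weight in $T(0)$. For a single type of height, the graph of allowed transitions between rows is bipartite. It is also connected, since any local maximum above $2$ can be lowered in two steps. The product of two such graphs has two components. So $T(0)$ has two irreducible blocks, labeled by the parity of $\sigma+\tau$. By section \ref{sec:stag} and the Perron-Frobenius theorem, the spectral radius of each block is a simple eigenvalue, and so is analytic in $\delta$.

At $\delta=A$ the plaquettes of $T(0)$ alternate between multiples of $1$ and $E$. The ring then closes all strands with arcs, and creates new arcs shifted by one site. Composing these two operations in the other order gives one doubled loop around the cylinder. The non-zero spectrum is thus $\cos^N2\mu$ times that of the tensor product of the two adjacency matrices. In each block the spectral radius is the simple eigenvalue $\sqrt2\,n\cos^N2\mu$, which is $T_0(0)$ for $r=1$.

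A ring of dashed crossings exchanges the blocks and equals $\sqrt2$ on ${\cal V}_1$. An eigenvector in ${\cal V}_1$ therefore has a non-zero component in each block. It follows that for $r=1$, $T_\delta(0)$ is the Perron-Frobenius eigenvalue of both blocks near $\delta=A$. By analyticity this holds down to $\delta=0$, so $\Lambda_1$ is the spectral radius.

\section{The central charge}
\label{sec:c}

Now set $\delta=0$. The computation follows the nonlinear integral equation method \cite{KBP,DDV}, with estimates in place of its usual assumptions. All bounds are uniform in $N$.

\subsection{Controlling the roots}

Let $\nu(x)$ be the number of roots greater than $x$, and put $\alpha=\pi/2A$. The bulk approximations to $\nu$ and $y$ are
\[
\nu_0=\frac N\pi\arctan e^{-\alpha x},\qquad \rho=-\nu_0'=\frac{N\alpha}{2\pi\cosh\alpha x},\qquad y_0=\tanh^N(\alpha x/2).
\]
Define the deviations $\eta=\nu-\nu_0$, $\xi=z-\nu_0$ and $\chi=\ln(y/y_0)$. Integration by parts gives $\sum_jX(x-x_j)=X*\rho-X'*\eta$ for $X=g$ or $\Theta$. With the identities (\ref{bulk}) of appendix \ref{app:kernels}, this turns (\ref{z}) and the definition of $y$ into
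\begin{equation}
\xi=\frac\phi\pi-K*\eta+\frac1{2\pi}H*\ell,\qquad \chi=-2\pi H*\eta,\qquad K=\Theta'/\pi .
\label{xi}
\end{equation}

The Bethe equations say $\nu_0(x_j)=j-\frac12-\xi(x_j)$. Since $\nu_0$ decreases from $L$ to $0$, they imply
\begin{equation}
\|\eta\|_\infty\le\tfrac12+\|\xi\|_\infty .
\label{b1}
\end{equation}
For a bound in the other direction, the mean value theorem gives $\ell-\chi/2=\ln(1+y_0)+\theta\chi/2$ for some function $\theta$ with $|\theta|\le1$. Appendix \ref{app:kernels} shows that $K=K_1-\frac12H*H$, where $K_1>0$ has integral $2\mu/\pi$. Hence
\[
\xi=O(1)-K_1*\eta-\tfrac12H*\big(\theta\,(H*\eta)\big).
\]
The estimate (\ref{L1}) then gives
\begin{equation}
\|\xi\|_\infty\le O(1)+\beta\|\eta\|_\infty,\qquad
\beta=\frac{2\mu}\pi+\frac{\sin\mu\,\sin2\mu}{2\sqrt{\cos2\mu}} .
\label{b2}
\end{equation}
The constant $\beta$ increases with $\mu$, and is below $0.91$ at $\mu=\pi/5$. So for all $p\ge6$, (\ref{b1}) and (\ref{b2}) show that $\eta$ is bounded. By (\ref{xi}), so are $\chi$ and $\ell$, and so are $\xi$ and $\xi'$ in the strip $|{\rm Im}\,x|\le A/2$.

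Let $J=\lfloor\sqrt N\rfloor$, and define $t_\pm$ by $z(t_+)=J$ and $z(t_-)=L-J$. Since $\rho=(N\alpha/2\pi)\sin(2\pi\nu_0/N)$, the density is at least a constant times $J$ on $[t_-,t_+]$, and within any fixed distance of this interval. For large $N$ the function $z$ is strictly decreasing there, the points $t_\pm$ are unique, and the roots beyond $t_+$ are $x_1,\dots,x_J$. In this region the bounded function
\[
\zeta=\nu-z=\eta-\xi
\]
is a sawtooth:
\begin{equation}
\pi\zeta(t)={\rm Im}\ln\big(1+e^{-2\pi iz(t+i0)}\big).
\label{saw}
\end{equation}
For $0\le v\le A/2$ we have ${\rm Re}\,\rho(t+iv)\ge\rho(t)/\sqrt2$. Thus on $[t_-,t_+]$, for large $N$,
\begin{equation}
\big|e^{-2\pi iz(t+iv)}\big|\le e^{-\pi v\rho(t)} .
\label{decay}
\end{equation}
Finally, $y_0(t)\le e^{-2\pi\nu_0(|t|)}$ and $\chi$ is bounded, so $\ell$ is exponentially small in $J$ in the same region.

\subsection{An integral formula for the eigenvalue}

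Write $T=T_1\,(1+e^{-2\pi iz})$ with $T_1=\omega S^+P_+/Q$. The function $T_1$ has no zeros or poles in $0<{\rm Im}\,x\le A$. On the lower edge of this strip ${\rm Im}\ln T_1=-\pi\zeta$. On the upper edge, (\ref{PP}) gives $|T_1(t+iA)|^2=\Phi(t)(1+y(t))$. Therefore
\begin{equation}
\ln T_1(x)=\frac\alpha{2\pi}\int\frac{\ln\Phi(t)+\ell(t)}{\cosh\alpha(x-t)}\,dt+\int\frac{\alpha\,\zeta(t)}{\sinh\alpha(x-t)}\,dt .
\label{T1}
\end{equation}
Indeed, the difference of the two sides is real on one edge and imaginary on the other. By reflection it extends to an entire function of at most linear growth, which changes sign under $x\to x+2iA$. So it vanishes.

On $[t_-,t_+]$, use (\ref{saw}) to write $2\pi i\zeta$ as $\ln(1+e^{-2\pi iz})-\ln(1+e^{2\pi iz})$. Move the contour for the first term to the path $\Gamma$ through $t_-$, $t_-+iA/2$, $t_++iA/2$ and $t_+$. Move the second to its mirror image. For $x$ below $\Gamma$, the residue at $t=x$ cancels the factor $1+e^{-2\pi iz(x)}$ in $T$. We can then let $x\to0$:
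\begin{equation}
\ln T(0)=\frac1N\int(\ln\Phi+\ell)\,\rho\,dt-\int_{t\notin[t_-,t_+]}\frac{\alpha\,\zeta\,dt}{\sinh\alpha t}
-\frac1\pi\,{\rm Im}\int_\Gamma\frac{\alpha\ln(1+e^{-2\pi iz})}{\sinh\alpha t}\,dt .
\label{lnT}
\end{equation}

The term with $\ln\Phi$ is $N\ln\kappa+N\ln w_1(A/2)$, with $\kappa$ as in (\ref{kappa}). The horizontal part of $\Gamma$ and the integral of $\ell\rho$ over $[t_-,t_+]$ are exponentially small in $J$. On the vertical part at $t_+$, put $t=t_++iv/\rho(t_+)$. By (\ref{decay}) and dominated convergence, it contributes
\[
\frac{1+o(1)}{\pi}\,\frac{\alpha}{\rho(t_+)\sinh\alpha t_+}\int_0^\infty\ln(1+e^{-2\pi v})\,dv=\frac{2\pi}N\Big(\frac1{24}+o(1)\Big).
\]
For $t>t_+$ we have $N\alpha/\sinh\alpha t=(\ln y_0)'=2\pi\rho\,(1+O(J^2/N^2))$. The integral of $\rho$ there is $O(J)$, and $J^3/N^2\to0$. The terms at and beyond $t_+$ therefore add up to
\begin{equation}
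\frac{2\pi}N\Big(\frac1{24}+I+o(1)\Big),\qquad
I=-\int_{t_+}^\infty\zeta\rho\,dt+\frac1{4\pi^2}\int_{t_+}^\infty\ell\,(\ln y_0)'\,dt .
\label{edge}
\end{equation}

\subsection{The edge contribution}

Substitute $\rho=\xi'-z'$ and $\ln y_0=\ln y-\chi$ in $I$. Two of the resulting integrals are explicit. Integrating by parts and using (\ref{BE}),
\[
\int_{t_+}^\infty\zeta z'\,dt=-J^2+\sum_{j=1}^J\Big(j-\frac12\Big)-\frac12\Big(\frac{\phi^2}{\pi^2}-J^2\Big)=-\frac{\phi^2}{2\pi^2}.
\]
Since $y(\infty)=1$ and $y(t_+)\to0$,
\[
\frac1{4\pi^2}\int_{t_+}^\infty\ell\,(\ln y)'\,dt\ \to\ \frac1{4\pi^2}\int_0^1\frac{\ln(1+y)}y\,dy=\frac1{48}.
\]
In the other two, use $\zeta=\eta-\xi$, $\xi(\infty)=\phi/\pi$ and (\ref{xi}). The result is
\begin{equation}
I=\frac1{48}-\frac{\xi(t_+)^2}2+\int_{t_+}^\infty\eta\,(K'*\eta)\,dt
+\frac1{2\pi}\int_{t_+}^\infty\big[\ell\,(H'*\eta)-\eta\,(H'*\ell)\big]\,dt+o(1).
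\label{I}
\end{equation}
Because $K'$ is odd and $H'$ is even, the parts of these double integrals with both variables beyond $t_+$ cancel. What is left has one variable on each side of $t_+$. The kernels decay exponentially, so only the behavior near $t_+$ matters.

Shift the origin to $t_+$ and let $N\to\infty$. Then $\ell\to0$ pointwise, so the last integral in (\ref{I}) tends to zero. The sawtooth $\zeta$ oscillates ever faster, and tends weakly to zero. The functions $\xi$ are bounded and equicontinuous, and by (\ref{xi}) any limit obeys $\xi+K*\xi=\phi/\pi$. The Fourier transform of $K$ is positive, so by Wiener's lemma this equation has just one bounded solution. Since $\int K=2\mu/\pi$, it is the constant
\[
\xi_*=\frac{\phi}{\pi+2\mu}.
\]
Thus $\xi(t_+)\to\xi_*$, and $\eta\to\xi_*$ weakly. The remaining integral tends to
\[
\xi_*^2\int_0^\infty dt\int_{-\infty}^0dt'\,K'(t-t')=-\frac\mu\pi\,\xi_*^2,
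\]
and so
\[
I\ \to\ \frac1{48}-\frac{\phi^2}{2\pi(\pi+2\mu)} .
\]

This is even in $\phi$, so by reflection the edge at $t_-$ contributes the same amount. Equations (\ref{lnT}) and (\ref{edge}) now give
\[
\ln\Lambda_r=N\ln\kappa+\frac\pi{6N}\left(\frac32-\frac{12\,\phi^2}{\pi(\pi+2\mu)}\right)+o(1/N).
\]
With $\phi=r\mu$ and $\mu=\pi/(p-1)$, the bracket is $\frac32-12r^2/(p^2-1)=c-24\Delta_r$. This completes the proof of the theorem.

\section{Further directions}

Nothing in this section is proved, apart from the integrability statements.

Changing the sign of $\mu$ in (\ref{R}) gives a second integrable model with the same loop weights. Formally setting $\mu=-\pi/(p+1)$ in the last formula again gives the central charge (\ref{cD}). This suggests that the two models are related like the dilute and dense $O(n)$ models. I expect the two Hamiltonians of \cite{BCL} to be the cases $\mu=\pm\pi/5$, although I have not compared the couplings.

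As $p\to\infty$ the coupling (\ref{lambda}) tends to $1-\sqrt2$. The eigenvalues (\ref{eig}) become those of three decoupled Ising models, as expected for $SU(2)_2$. At the other end, $p=5$ gives $A=\lambda=0$, the four-state Potts point of \cite{FJ}. The argument above does not apply at either end.

It remains to find the rest of the spectrum, in particular the Ramond sector, where dashed loops around the cylinder should have weight zero. The dilute lattice of \cite{F06} is also left open. So are unequal weights with neither equal to $\sqrt2$, for which (\ref{cliff}) is not available.

\appendix

\section{Periodicity of the transfer matrix}
\label{app:ising}

Expand $T(x)$ in solid pictures using (\ref{R}). Each term has a scalar coefficient which is unchanged by $x\to x+i\pi$, because $N$ is even. Its dashed part is a ring $t(v)$ of Ising weights $G(v_j)$, and the shift changes every $v_j$ by $-\pi/2$. It is therefore enough to show that $t(v+\pi/2)=(-1)^Lt(v)$ on ${\cal V}_r$. This follows by applying twice the inversion identity
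\begin{equation}
t(v)\,t(v+\pi/4)=\prod_j\cos2v_j+(-1)^L\prod_j\sin2v_j .
\label{inv}
\end{equation}

Identities of this kind are standard \cite{Baxter}, but the sign matters here. The column $B=G_2(v)G_1(v+\pi/4)$ obeys $Bf_2=\cos2v\,f_1f_2$. As in the proof of (\ref{F2}), the double ring splits into two, now with $\Pi=f/\sqrt2$. One of them is $\prod_j\cos2v_j$. The column $(1-\Pi_1)B$ of the other is linear in $1$ and $e^{\pm2iv}$, and by (\ref{cliff}) vanishes at $v=0$ and $\pi/2$. That ring is thus $\prod_j\sin2v_j$ times a constant operator.

As $v\to i\infty$, $G(v)\sim2^{-1/2}e^{-i(v-\pi/8)}(b'+b'^{-1}f)$. Each ring of crossings gives $\sqrt2$, so the left side of (\ref{inv}) behaves as $2\prod_j(e^{-2iv_j}/2)$. This fixes the constant to be $(-1)^L$.

\section{The kernels}
\label{app:kernels}

With $\hat X(k)=\int X(x)e^{ikx}dx$, the required Fourier transforms are
\begin{gather*}
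\hat g=\frac{2\pi\sinh\mu k}{k\cosh(\pi k/4)},\qquad
\hat H=\frac{-i\sinh\mu k}{\cosh(\pi k/4)},\qquad
\hat K=\frac{\sinh\mu k\,\cosh((\pi/4+\mu)k)}{\cosh(\pi k/4)\sinh(\pi k/2)},\\
\hat\rho=\frac N{2\cosh Ak},\qquad
\widehat{\vartheta_0'}=\frac{\pi N}{\sinh(\pi k/2)}\left[\frac{\sinh\mu k}{2\cosh(\pi k/4)}-\sinh((\pi/4+\mu)k)\right].
\end{gather*}
Also, $\ln|\tanh(\pi x/4a)|$ has transform $-(\pi/k)\tanh ak$. The kernels $H$ and $K$ are analytic and decay exponentially in $|{\rm Im}\,x|<A$.

The addition formulas give $\hat g\hat\rho=(\pi N/k)[\tanh(\pi k/4)-\tanh Ak]$ and $\widehat{\vartheta_0'}+\pi\hat K\hat\rho=-\pi\hat\rho$. Fixing the constant of integration at $+\infty$, these say
\begin{equation}
N\ln|\tanh x|+g*\rho=\ln y_0,\qquad \vartheta_0+\Theta*\rho-L\mu=\pi\nu_0 .
\label{bulk}
\end{equation}
Expanding $\cosh((\pi/4+\mu)k)$ in $\hat K$ gives $K=K_1-\frac12H*H$, where
\[
\hat K_1=\frac{\sinh2\mu k}{2\sinh(\pi k/2)},\qquad K_1(x)=\frac{\sin4\mu}{2\pi(\cosh2x+\cos4\mu)} .
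\]

Finally, for any function $\theta$ with $|\theta|\le1$,
\begin{equation}
\big\|H*\big(\theta\,(H*\eta)\big)\big\|_\infty\le\frac{\sin\mu\,\sin2\mu}{\sqrt{\cos2\mu}}\;\|\eta\|_\infty .
\label{L1}
\end{equation}
To prove this it is enough to bound the $L^1$ norm of $X=H*(\theta H)$ for all such $\theta$. First,
\[
|\hat H(k\pm i)|^2=\frac{\cosh2\mu k-\cos2\mu}{\cosh(\pi k/2)}\le2\sin^2\mu .
\]
This holds because $\cosh2\mu k-1\le(4\mu/\pi)^2(\cosh(\pi k/2)-1)$ term by term, and $4\mu/\pi\le\sqrt2\sin\mu$. Now use the Cauchy-Schwarz inequality, and then apply Plancherel's theorem to $e^{\pm x}X$:
\[
\|X\|_1^2\le\frac\pi2\int X^2\cosh2x\,dx\le\pi\sin^2\mu\int H^2\cosh2x\,dx=\frac{\sin^2\mu\,\sin^22\mu}{\cos2\mu}.
\]
The last integral follows from (\ref{H}) with $\sinh2x$ as the variable.

\end{document}
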